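\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\title{On the Gy\H ori--Keszegh conjecture on edge-disjoint triangles in $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $n$ is large enough, then every $K_4$-free graph with $n$ vertices, $e$ edges and a greedy partition into $r$ cliques contains $e-r(n-r)$ edge-disjoint triangles, as conjectured by Gy\H ori and Keszegh. For every $n$ we also derive the best possible bound in terms of $n$ and $e$ alone.
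\end{abstract}

\section{Introduction}

Let $G$ be a graph with $n$ vertices, $e$ edges and $t$ triangles, and let $t_e$ be the largest number of edge-disjoint triangles in $G$. Erd\H os asked whether the edges of $G$ can always be decomposed into cliques $G_i$ with $\sum(|V(G_i)|-1)\le\lfloor n^2/4\rfloor$. For $K_4$-free graphs this is the inequality
\begin{equation}\label{eq:GK}
t_e\ge e-\lfloor n^2/4\rfloor,
\end{equation}
which was proved by Gy\H ori and Keszegh \cite{GK}. They conjectured that $\lfloor n^2/4\rfloor$ can be lowered as follows. A \emph{greedy partition} of $G$ is obtained by repeatedly removing the vertex set of a largest clique of the remaining graph. Its \emph{size} is the number of cliques removed.

\begin{conj}[\cite{GK}]\label{conj}
If a $K_4$-free graph has a greedy partition of size $r$, then $t_e\ge e-r(n-r)$.
\end{conj}

Huang and Shi \cite{HS} had shown that $t_e\ge t/r$ for such graphs, and in \cite{GK} the conjecture appears as a consequence of the conjectured inequality $t\ge r(e-r(n-r))$. That inequality was disproved by He, Ma, Wang and Zu \cite{HMWZ}. In their examples $t/r$ falls short of $e-r(n-r)$ by a constant times $n^2$. We show that the packing bound nevertheless holds, with no error term and no restriction on $r$ or $e$, as soon as $n$ is large.

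\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that every $K_4$-free graph with $n\ge n_0$ vertices, $e$ edges and a greedy partition of size $r$ contains at least $e-r(n-r)$ edge-disjoint triangles.
\end{thm}

Thus $n^2/4+k$ edges force $k+(n/2-r)^2$ edge-disjoint triangles instead of $k$. For example, a large $K_4$-free graph with a triangle factor has $t_e\ge e-2n^2/9$. The bound is attained by placing a triangle-free graph into the class of size $n-r$ of $K_{r,n-r}$, whenever the resulting graph has a greedy partition of size $r$. Conjecture \ref{conj} remains open for $n<n_0$, but its consequence in terms of $n$ and $e$ holds for all $n$.

\begin{thm}\label{thm:exact}
Let $n\ge2$ and $n^2/4\le e\le n^2/3$, and put
\[
\rho=\min\left\{\left\lfloor \frac n2\right\rfloor,\ \left\lfloor\frac{n+2\sqrt{n^2-3e}}3\right\rfloor\right\}.
\]
The minimum of $t_e$ over all $K_4$-free graphs with $n$ vertices and $e$ edges is $e-\rho(n-\rho)$.
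\end{thm}

There has been much recent work around \eqref{eq:GK}. The question of Erd\H os was answered asymptotically by Balogh, He, Krueger, Nguyen and Wigal \cite{BHKNW}, and for large $n$ by Zhang \cite{Z}. For large $n$, Liu and Zeng \cite{LZ} extended \eqref{eq:GK} to larger cliques, and the cases of equality are determined in \cite{LZ,Z}. He and Ma \cite{HM} found the best linear bounds for fractional clique packings in graphs with a forbidden clique. They also report that a companion paper determines the optimal asymptotic bound at each edge density, together with a finite integer form for $K_4$-free graphs. We have not seen that paper, so we claim no priority for Theorem \ref{thm:exact}. The main result here is Theorem \ref{thm:main}, which does not follow from any bound depending only on $n$ and $e$.

\section{Proof of Theorem \ref{thm:main}}

Let $G$ be $K_4$-free with a greedy partition $C_1,\dots,C_r$, and let $s_a$ be the number of its cliques with $a$ vertices. We call $1,\dots,r$ \emph{points}, and the words \emph{pair} and \emph{triple} refer to sets of points. Let $G_{ij}$ be the bipartite graph of the edges between $C_i$ and $C_j$. Let $t_{ijk}$ be the number of triangles meeting each of $C_i,C_j,C_k$.

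\begin{defi}
The {\bf demand} of a pair $ij$ is $d_{ij}=e(G_{ij})-|C_i|-|C_j|+2$. The pair is {\bf positive} if $d_{ij}>0$, and then $j$ is a {\bf positive neighbor} of $i$. The pair is {\bf split} if some component of $G_{ij}$ is a path on four vertices.

The {\bf gain} of a triple is $g_{ijk}=t_{ijk}-d_{ij}-d_{jk}-d_{ik}$. The triple is {\bf bad} if $g_{ijk}<0$, {\bf good} if $g_{ijk}\ge0$, and {\bf rich} if $g_{ijk}\ge1$. If $ijk$ is bad, we also say that $k$ is bad for $ij$.
\end{defi}

The cliques contain $n-r+s_3$ edges, and $\sum_{i<j}(|C_i|+|C_j|-2)=(r-1)(n-r)$. Hence
\begin{equation}\label{eq:demand}
e-r(n-r)=s_3+\sum_{i<j}d_{ij}.
\end{equation}
If $a=|C_i|\le|C_j|=b$, then $C_i\cup C_j$ spans no $K_{b+1}$, so by Hall's theorem there is a matching of $a$ non-edges between the two cliques (see \cite{GK}). Therefore $d_{ij}\le(a-1)(b-2)\le2$. Moreover, if $ij$ is positive, then $G_{ij}$ is a path on five or six vertices (with $d_{ij}=1$) or a hexagon (with $d_{ij}=2$). In particular, positive pairs are not split.

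Two triangles on a common edge cannot have their third vertices in the same clique. So the $t_{ijk}$ triangles of a triple are edge-disjoint. Put $\ell_i=1$ if $|C_i|=3$, and $\ell_i=0$ otherwise.

\begin{obs}\label{obs:pair}
There are at least $\ell_i+d_{ij}$ triangles with two vertices in $C_i$ and one in $C_j$, and they are edge-disjoint.
\end{obs}

Indeed, no vertex of $C_j$ has three neighbors in $C_i$, so at least $e(G_{ij})-|C_j|$ of them have two. This number is $\ell_i+d_{ij}$ unless $|C_i|=1$, in which case $d_{ij}\le0$.

The next lemma describes the bad triples. They correspond to the four exceptional graphs found in \cite{HMWZ}. We give a direct proof in the form that we need.

\begin{lem}\label{lem:bad}
Every bad triple contains a positive pair. If $ijk$ is bad and $ij$ is positive, then $g_{ijk}=-1$ and $G_{ij}$ is a path $v_1\dots v_6$ with $v_1\in C_i$. The clique $C_k$ has two vertices $x,y$ whose neighborhoods on this path are $\{v_1,v_3,v_6\}$ and $\{v_1,v_4,v_6\}$, respectively. If $C_k$ has a third vertex $z$, its neighborhood on the path is one of
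\[
\{v_2,v_4\},\quad \{v_2,v_5\},\quad \{v_3,v_5\},\quad \{v_2,v_3,v_5\},\quad \{v_2,v_4,v_5\}.
\]
\end{lem}

\begin{proof}
The first assertion holds because $t_{ijk}\ge0$. For any triple $ijk$ and any $w\in C_k$, the neighbors of $w$ induce a forest in $G_{ij}$, since a cycle would give a $K_4$. Let $\kappa_w$ be the number of its components. The triangles counted by $t_{ijk}$ correspond to the edges of these forests, which gives
\begin{equation}\label{eq:gain}
g_{ijk}=(|C_i|+|C_j|-4-d_{ij})+\sum_{w\in C_k}(2-\kappa_w).
\end{equation}
If $G_{ij}$ is a hexagon or a path on five vertices, the first term is $0$. Also every independent set of three vertices of $G_{ij}$ is $C_i$ or $C_j$, so $\kappa_w\le2$ and the triple is good.

Hence $G_{ij}$ is a path $v_1\dots v_6$, the first term is $1$, and $\kappa_w\le3$. If $\kappa_w=3$, then the neighborhood of $w$ contains $\{v_1,v_3,v_6\}$ or $\{v_1,v_4,v_6\}$. Each of these sets spans an edge of $G$, so it has at most one common neighbor in $C_k$. A negative gain therefore requires two distinct vertices $x,y$ with $\kappa_x=\kappa_y=3$, one for each set, and $\kappa_z=2$ if $z$ exists. Then the gain is $-1$. The vertex $x$ is not adjacent to $v_4$ or $v_5$, as this would create a $K_4$, nor to $v_2$, as $\kappa_x=3$. The argument for $y$ is symmetric. Finally, $z$ is adjacent to neither $v_1$ nor $v_6$, and the five listed sets are the subsets of the path $v_2v_3v_4v_5$ with two components.
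\end{proof}

In the situation of the lemma,
\begin{equation}\label{eq:alt}
\text{either $v_3xv_1y$ is a component of $G_{ik}$, or $G_{ik}$ is the path $v_5zv_3xv_1y$.}
\end{equation}
In both cases $G_{ik}$ alone determines the ordering $(v_1,v_3,v_5)$ of $C_i$.

\begin{cor}\label{cor:ports}
The positive neighbors of each point can be divided into two classes, called its {\bf ports}, so that the following hold.
\begin{enumerate}
\item[(a)] Every bad triple contains a split pair.
\item[(b)] If $j$ and $k$ are in the same port of $i$, then $ijk$ is good.
\item[(c)] If some point is bad for two positive pairs $ij$ and $il$, then $j$ and $l$ are in the same port of $i$.
\item[(d)] No point is bad for three positive pairs $ij,jl,li$.
\end{enumerate}
\end{cor}

\begin{proof}
If $G_{ij}$ is a path $v_1\dots v_6$ with $v_1\in C_i$, write $\pi(i,j)=(v_1,v_3,v_5)$. Put $j$ into the first port of $i$ if $\pi(i,j)$ is defined and is an even permutation of a fixed ordering of $C_i$. Put all other positive neighbors into the second port.

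In Lemma \ref{lem:bad} the vertex $z$ is not adjacent to both $v_3$ and $v_4$, so $ik$ or $jk$ is split. This is (a). If $ijk$ is bad and $ij,ik$ are positive, then by \eqref{eq:alt} the orderings $\pi(i,j)$ and $\pi(i,k)$ differ by a transposition. This gives (b). In (c) we have $\pi(i,j)=\pi(i,l)$, again by \eqref{eq:alt}.

Suppose that $k$ contradicts (d). Then each of $C_i,C_j,C_l$ receives the same ordering from its two pairs. By Lemma \ref{lem:bad}, the first vertices of these orderings have the same two neighbors $x,y$ in $C_k$. Each of the three second vertices is adjacent to one of $x,y$, and no two to the same one. This is impossible.
\end{proof}

We now reduce the theorem to a problem on triple systems.

\begin{defi}
A {\bf fan at $i$} is either a positive pair $ij$, or a triple $ijk$ in which $ij$ and $ik$ are positive. A {\bf scheme} consists of a set of good triples and of at most one fan at each point, such that no pair is covered twice.
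\end{defi}

\begin{lem}\label{lem:scheme}
If $A$ of the good triples of a scheme are rich, and the scheme leaves $B$ positive pairs uncovered, then $t_e\ge e-r(n-r)+A-2B$.
\end{lem}

\begin{proof}
Consider a fan at $i$ whose pairs have total demand $d$. We find $\ell_i+d$ edge-disjoint triangles using only the edges inside $C_i$ and the edges between different cliques of the fan. For a pair use Observation \ref{obs:pair}. For a good triple take its $t_{ijk}$ triangles, and also $C_i$ if $\ell_i=1$. For a bad triple, in the notation of Lemma \ref{lem:bad}, $z$ is adjacent to $v_3$ and $v_5$ but not to $v_4$. Here $d_{jk}=0$ if $zv_2$ is an edge, and $d_{jk}=-1$ otherwise. The triangles $v_3v_4v_5$, $v_1v_3x$ and, in the first case, $v_2v_3z$ give the required number $3+d_{jk}$.

Add the $t_{ijk}$ triangles of every good triple of the scheme, and every triangle $C_i$ for which there is no fan at $i$. All these triangles are edge-disjoint, and the bound follows from \eqref{eq:demand}.
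\end{proof}

Three more lemmas are needed. The first will handle the pairs that lie in few good triples.

\begin{lem}\label{lem:cherry}
Every triangle-free graph $H$ has a family of vertex triples, each containing two edges of $H$ and no two sharing two vertices, such that the remaining edges can be oriented with all out-degrees at most $1$.
\end{lem}

\begin{proof}
We use induction on the number of vertices, and may assume that $H$ is nonempty and has no isolated vertex. We claim that for some vertex $u$ there is an injection $\mu$ on $N_H(u)$ with $\mu(y)\in N_H(y)$ for all $y$. If $|N_H(S)|\ge|S|$ for all vertex sets $S$, then any $u$ works by Hall's theorem. Otherwise take a minimal $S$ with $|N_H(S)|<|S|$ and any $u\in S$. Hall's theorem matches $S\setminus\{u\}$ into $N_H(S)$, necessarily onto it, and the inverse map gives $\mu$.

Take the triples $\{u,y,\mu(y)\}$ with $\mu(y)\ne u$. As $H$ is triangle-free, any two of them meet only in $u$. At most one edge at $u$ remains, and we orient it away from $u$. Delete $u$ and the covered edges, and apply induction. The later triples avoid $u$ and span no edge of $H$ other than their own two, so they share at most one vertex with each triple already chosen.
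\end{proof}

The second lemma solves the fractional problem with room to spare. Put $\gamma=10^{-4}$ and $\beta=\gamma/2$. For a weighting $\phi$ of triples and a pair $f$, let $\phi[f]$ be the total weight of the triples containing $f$.

\begin{lem}\label{lem:LP}
Let $S$ be a set of points, and let $b_f\in[1-\gamma,1]$ for every pair $f\subseteq S$. There is a nonnegative weighting $\phi$ of the good triples in $S$ such that $\phi[f]\le b_f$ for all $f$, and
\[
\sum_{f\subseteq S\text{ positive}}(b_f-\phi[f])\le2|S|.
\]
\end{lem}

\begin{proof}
By linear programming duality, the minimum of the left side is the maximum of $\sum_f b_fU_f$ over the real functions $U$ that are at most $1$ on positive pairs, at most $0$ on the other pairs, and have sum at most $0$ on every good triple. Fix such a $U$. By Corollary \ref{cor:ports}(a), the pairs with $U_f>0$ form a triangle-free graph. Write $U_f^{\pm}=\max(\pm U_f,0)$ and $U^\pm(i)=\sum_{k\in S\setminus\{i\}}U^\pm_{ik}$.

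It suffices to find $i\in S$ with $U^+(i)\le(1-\gamma)U^-(i)+2$, since we can then delete $i$ and repeat. Suppose that there is no such point, and let $m=|S|$. In this proof we keep in the ports of $j$ only the points $k\in S$ with $U_{jk}>0$. The \emph{weight} of a port is the sum of these values. Let $p>0$ be the largest weight of a port. For every $i\in S$ we have
\begin{equation}\label{eq:U}
U^+(i)\le2p\qquad\text{and}\qquad U^-(i)+2\le U^+(i)+3\gamma p .
\end{equation}

Call a port $\delta$-\emph{heavy} if its weight is at least $(1-\delta)p$. All values of $\delta$ below lie in $[3\gamma,1/100]$. Let $N$ be a $\delta$-heavy port of $j$. Fix a point $i\in N$ maximizing $U_{ij}$, the \emph{top} of $N$, and call the two ports $N_1,N_2$ of $i$ the \emph{children} of $N$. By Corollary \ref{cor:ports}(b),
\[
\sum_{k\in N\setminus\{i\}}U^-_{ik}\ge\sum_{k\in N\setminus\{i\}}(U_{ij}+U_{jk})\ge2(1-\delta)p-2 .
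\]
Together with \eqref{eq:U} this gives $U^+(i)\ge(2-3\delta)p$, so both children are $3\delta$-heavy. It also gives
\begin{equation}\label{eq:out}
\sum_{k\in S\setminus N}U^-_{ik}\le3\delta p .
\end{equation}
Let $l_1,l_2$ be the tops of the children. Then $U_{il_1},U_{il_2}\ge p/(2m)$. For $k\in S\setminus(N\cup N_1\cup N_2)$ one of $il_1k$ and $il_2k$ is good, by Corollary \ref{cor:ports}(c). Hence $U^-_{ik}+U^-_{l_1k}+U^-_{l_2k}\ge p/(2m)$. By \eqref{eq:out} for $N$, $N_1$ and $N_2$, these quantities sum to at most $21\delta p$. This proves:

(i) A $\delta$-heavy port and its children cover all but at most $42\delta m$ points of $S$.

By triangle-freeness, $N_2$ is disjoint from the children of $N_1$. It is also disjoint from $N_1$. Applying (i) to $N_1$, and symmetrically to $N_2$, we get:

(ii) A child of a $\delta$-heavy port has at most $126\delta m$ points.

Now let $N$ have weight $p$ and let $\delta=3\gamma$. By (ii), $N_1$ and its children have at most $(126+2\cdot378)\delta m$ points. By (i), they miss at most $126\delta m$ points. Thus $1\le1008\delta$, a contradiction.
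\end{proof}

From now until the end of the section we consider a sequence of graphs and partitions with $r\to\infty$, to which all asymptotic notation refers. We use the following special cases of two known results.

\begin{thm}[Ehard, Glock and Joos \cite{EGJ}]\label{thm:EGJ}
Let $\cH$ be a $3$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\Delta^{10}$ edges, no two of which share two vertices. Let at most $\Delta^{10}$ weight functions $w:E(\cH)\to[0,3]$ be given, each of total weight at least $3\Delta^{3/2}$. Then $\cH$ has a matching $\cM$ with $w(\cM)=(1+o(1))w(E(\cH))/\Delta$ for all of them, uniformly as $\Delta\to\infty$.
\end{thm}

\begin{thm}[Keevash \cite{K}]\label{thm:K}
For every $\alpha>0$ there is $c>0$ such that the following holds for large $v$. Suppose that in a graph on $v$ vertices all degrees are $(1\pm c)\alpha v$ and any two vertices have $(1\pm c)\alpha^2v$ common neighbors. If all degrees are even and the number of edges is divisible by $3$, then the edges can be partitioned into triangles.
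\end{thm}

A triple \emph{avoids} a set of pairs if it contains none of them.

\begin{lem}\label{lem:nibble}
Let $Y$ be a set of $o(r^2)$ pairs, and let $R$ contain each pair $f$ independently with probability $q_f\le\beta$. With probability $1-o(1)$ the following holds. Suppose that at most $2r^3$ families $\cF$ are given, each consisting of at least $r^{3/2}$ good triples avoiding $R\cup Y$. Then there is a set $\cM$ of good triples avoiding $R\cup Y$, no two sharing a pair, which covers all but $o(r^2)$ of the positive pairs outside $R$ and satisfies $|\cM\cap\cF|\ge\beta|\cF|/(2r)$ for each $\cF$.
\end{lem}

\begin{proof}
Give each good triple weight $\beta/r$, and let $b_f$ be $1-q_f$ minus the weight now on $f$. Then $b_f\in[1-\gamma,1]$. Let $m=\lfloor r^{1/4}\rfloor$. For every set of $m$ points add the weighting of Lemma \ref{lem:LP}, divided by $\binom{r-2}{m-2}$. The resulting weighting $\phi$ satisfies $\beta/r\le\phi(T)\le\beta/r+(m-2)/(r-2)$ for every good triple $T$, and
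\[
\phi[f]\le1-q_f,\qquad \sum_{f\text{ positive}}(1-q_f-\phi[f])\le\frac{2r(r-1)}{m-1}=o(r^2).
\]
Put $\psi(T)=\phi(T)/\prod_{f\subset T}(1-q_f)$ if $T$ avoids $R$, and $\psi(T)=0$ otherwise. Conditioned on $f\notin R$, the value $\psi[f]$ is a sum of $r-2$ independent terms of size $O(r^{-3/4})$, with mean $\phi[f]/(1-q_f)$. By Hoeffding's inequality, with probability $1-o(1)$ all these sums are within $r^{-1/8}$ of their means. Fix such an $R$, and reset $\psi$ to $0$ on the triples not avoiding $Y$. This removes total weight $o(r^2)$.

Let $\cH$ be the hypergraph on the set of pairs in which the three pairs of each $T$ form an edge, independently, with probability $\sqrt r\,\psi(T)$. Let $w(T)$ be the number of positive pairs in $T$, and let $Q$ be the number of positive pairs outside $R$. By Chernoff's inequality we can choose $\cH$ with maximum degree at most $\Delta=(1+2r^{-1/8})\sqrt r$, with $w(E(\cH))\ge\sqrt r\,(Q-o(r^2))$, and with at least $(1-o(1))\beta|\cF|/\sqrt r$ edges from each $\cF$. Apply Theorem \ref{thm:EGJ} to $w$ and to the indicator functions of the families. If $w(E(\cH))<3\Delta^{3/2}$, then $Q=o(r^2)$ and $w$ may be omitted.
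\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is a sequence of counterexamples with $n\to\infty$. Then $r\ge n/3\to\infty$. We pass to subsequences freely. We shall construct a scheme covering every positive pair, contrary to Lemma \ref{lem:scheme}.

The plan is as follows. We find a set $W$ of linear size with almost no split pairs. Lemma \ref{lem:nibble} covers almost all positive pairs. We move the uncovered ones into $W$ with the help of randomly reserved pairs, and finish by Theorem \ref{thm:K}. This way of moving a remainder comes from iterative absorption, see \cite{BKLO}. The difficulty here is that nearly all of $W$ may be bad for a given pair. Such pairs have to be covered in advance, two at a time, and all parity corrections at a point have to fit into one fan.

\begin{claim}\label{cl:W}
Along a subsequence, there are a constant $\omega>0$ and a set $W$ of at least $\omega r$ points such that the split pairs inside $W$ form a graph of maximum degree $o(r)$.
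\end{claim}

\begin{proof}
There are $o(r^3)$ rich triples. Otherwise Lemma \ref{lem:nibble}, with $R=Y=\emptyset$, would give along a subsequence a scheme with $\Omega(r^2)$ rich triples and $o(r^2)$ uncovered positive pairs, contrary to Lemma \ref{lem:scheme}.

Next we show that, for some absolute constant $m$, any $m$ points all of whose pairs are split contain a rich triple. All but at most one of their cliques are triangles, which we write as $C_i=\{a_i,b_i,c_i\}$. By Ramsey's theorem there are four of these points for which the labeled graph $G_{ij}$ is the same for all $i<j$. As $G$ is $K_4$-free, vertices with the same letter are nonadjacent. Take three of the points, $i<j<k$. The $18$ possible edges between their cliques are partitioned by the six vertex sets that use each letter and each index once. If $\lambda$ of these edges are missing, the total demand is $6-\lambda$. So $ijk$ is rich if one of the six sets misses two edges. Now $G_{ij}$ is a subgraph of a hexagon, and the two hexagon edges leaving its four-vertex path are missing. After permuting the letters, these are $a_ib_j$ and $b_ic_j$. Then $b_jc_k$ is missing too, so $\{a_i,b_j,c_k\}$ misses two edges.

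It follows that the graph of split pairs has $o(r^m)$ copies of $K_m$. Take the least $m'\ge2$ such that, along a subsequence, some set $W$ of $\Omega(r)$ points spans $o(r^{m'})$ copies of $K_{m'}$ in this graph. If $m'>2$, then $W$ spans $\Omega(r^2)$ split pairs, so $\Omega(r)$ of its points have degree $\Omega(r)$ in $W$. One of them lies in $o(r^{m'-1})$ copies, and its neighborhood contradicts the choice of $m'$. Hence $m'=2$, and we finish by deleting $o(r)$ points of $W$.
\end{proof}

\begin{claim}\label{cl:gap}
Along a further subsequence, there is a constant $\eps_0>0$ such that the positive pairs lying in fewer than $\eps_0r$ good triples form a graph with matching number $o(r)$.
\end{claim}

\begin{proof}
Suppose not. Then for every $\eps>0$ there is $f(\eps)>0$ such that, for large $r$, there are $f(\eps)r$ disjoint positive pairs each lying in fewer than $\eps r$ good triples. Put $\eps_1=1/2$ and $\eps_{a+1}=\min(\eps_a,f(\eps_a)/20)$. Choose positive pairs $p_{18},\dots,p_1$, in this order, so that $p_a$ lies in fewer than $\eps_ar$ good triples and both of its points are bad for every $p_b$ with $b>a$. This is possible because at most $17(f(\eps_a)r/20+2)$ points are excluded when $p_a$ is chosen.

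By Lemma \ref{lem:bad}, $p_a$ corresponds to a path $v_1^a\dots v_6^a$, and for $b>a$ the vertices $v_1^b,v_6^b$ have four common neighbors on this path. These cannot be $v_2^a,\dots,v_5^a$, since $v_2^av_3^av_4^a$ is a triangle. Hence, for some $c\in\{1,6\}$, the vertex $v_c^a$ is adjacent to both $v_1^b$ and $v_6^b$. Color $ab$ by $c$. Every $2$-coloring of $K_{18}$ has a monochromatic $K_4$, and this gives a $K_4$ in $G$.
\end{proof}

Put $\alpha=\beta/2$ and choose constants
\[
\min(\alpha,\omega,\eps_0)\gg\theta\gg q\gg\eps\gg\eta>0,
\]
each sufficiently small in terms of the preceding ones. Let $N(i)$ be the set of positive neighbors of $i$ in $W$. By the pigeonhole principle there is $h\in[2\theta r,3\theta r]$ such that at most $\eps r/2$ points satisfy $h-\eta r\le|N(i)|<h$. Call these points \emph{borderline}, and call $i$ \emph{full} if $|N(i)|\ge h$.

A pair inside $W$ is \emph{admissible} if it is not split. A pair $ik$ with $i\notin W$ and $k\in W$ is \emph{admissible} if $i$ is full or $ik$ is not positive. A positive pair $ij$ is \emph{light} if there are fewer than $\theta r$ points $k\in W$ for which $ijk$ is good and $ik,jk$ are admissible. Every point forms at most $3\theta r$ inadmissible pairs with points of $W$. Hence all but at most $8\theta r$ points of $W$ are bad for any given light pair.

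\begin{claim}\label{cl:light}
The light pairs form a triangle-free graph, and any triple containing two light pairs is good. The set $X$ of points of $W$ that lie in a light pair has size at most $49\theta r$.
\end{claim}

\begin{proof}
Any three light pairs have a common bad point, so the first sentence follows from Corollary \ref{cor:ports}(b)--(d). For each $i\in X$ fix a light pair $ij$, and let $u_i\in C_i$ be the vertex $v_3$ of its path. If $k$ is bad for $ij$ and $ik$ is not split, then by \eqref{eq:alt} the middle edge of the path $G_{ik}$ contains $u_i$. So $u_iu_k$ is an edge of $G$ for all but at most $(8\theta+o(1))r|X|$ pairs $ik$ in $X$. By Tur\'an's theorem the number of exceptions is at least $|X|^2/6-|X|/2$, which gives the bound.
\end{proof}

A point is \emph{high} if it lies in at least $\eps r$ light pairs, and \emph{low} otherwise.

\medskip
{\bf Step 1: spare pairs.}
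Let $H$ be the graph of the light pairs that have two low ends and lie in fewer than $3\eps r$ good triples. Its degrees are below $\eps r$. By Claim \ref{cl:gap} its matching number is $o(r)$, so it has $o(r^2)$ edges. Take a largest family $\cM_0$ as in Lemma \ref{lem:cherry}, and orient the remaining edges as in that lemma. The triples of $\cM_0$ are good by Claim \ref{cl:light}. Call the pair of such a triple that is not in $H$ its \emph{closing pair}. If several closing pairs contain a point $x$, then the pairs opposite to $x$ in their triples form a matching in $H$. So the closing pairs have maximum degree $o(r)$. By the maximality of $\cM_0$, any two in-neighbors of a point form a closing pair, so all in-degrees are $o(r)$ too.

If $i$ has an outgoing edge, let $y_i$ be its head. If $i$ is high, choose $y_i$ so that $iy_i$ is light and $y_i$ is not borderline. There are at least $\eps r/2$ candidates. So we can make these choices greedily, keeping the pairs $iy_i$ distinct and choosing no point more than $\sqrt r+1$ times. For the other points $y_i$ is undefined.

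Next let $i$ be either a full point outside $W$, or a point of $W$ with $y_i$ defined. We choose $k_i\in N(i)$ with $ik_i\notin H$. We require that $k_i\notin N(y_i)\cup\{y_i\}$ if $y_i$ is defined, and that $k_i\notin X$ if $i\in W$. There are at least $\eta r/2$ candidates. This is clear if $y_i$ is undefined. Otherwise we use Corollary \ref{cor:ports}(a) in each of the following cases.
\begin{itemize}
\item If $i\in W$, then all but at most $9\theta r$ points $k\in W$ are bad for $iy_i$ and have $ik$ not split. For these points $ik$ is positive by \eqref{eq:alt}, and $y_ik$ is split.
\item If $i\notin W$ is low, then $iy_i\in H$, so $|N(i)\cap N(y_i)|<3\eps r$.
\item If $i\notin W$ is high, then $i$ is isolated in $H$. If $y_i$ is full, then $|N(i)\cap N(y_i)|<\theta r$ because $iy_i$ is light. If not, then $|N(y_i)|<h-\eta r\le|N(i)|-\eta r$.
\end{itemize}
Choose the $k_i$ greedily, no point more than $\sqrt r+1$ times, so that the pairs $ik_i$ and $y_ik_i$ are different from all pairs used so far. This is possible because $y_ik_i$ is not positive, hence not in $H$, and the used pairs outside $H$ have maximum degree $o(r)$ throughout.

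Call $iy_i$ and $ik_i$, when defined, the \emph{spare pairs} of $i$. We keep $y_ik_i$ uncovered until the end. Thus one fan at $i$ can cover whichever spare pairs of $i$ are left. Let $Y$ consist of $H$, the closing pairs, the spare pairs and the pairs $y_ik_i$. Then $|Y|=o(r^2)$, and $Y\setminus H$ has maximum degree $o(r)$.

\medskip
{\bf Step 2: reserved pairs and an approximate scheme.}
Independently put each pair outside $Y$ into at most one of three sets. A pair that is not light goes to $R_1$ with probability $\eps$. An admissible pair with exactly one end in $W$ goes to $R_2$ with probability $q$. An admissible pair inside $W$ goes to $R_3$ with probability $\alpha$. Let $R=R_1\cup R_2\cup R_3$. By Chernoff's inequality the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(R1)] The degrees of $R_1$ and $R_2$ are at most $2\eps r$ and $2qr$, respectively. Any set of at least $\eta r$ points spans at least $\eps\eta^2r^2/5$ pairs of $R_1$.
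\item[(R2)] A light pair outside $H$ with two low ends lies in at least $\eps^3r/3$ good triples whose other two pairs are in $R_1$. A positive pair that is not light lies in at least $q^2\theta r/3$ good triples whose other two pairs are in $R_2\cup R_3$.
\item[(R3)] In the graph $R_3$ on $W$ all degrees are $(1+o(1))\alpha|W|$, any two points have $(1+o(1))\alpha^2|W|$ common neighbors, and every $S\subseteq W$ spans $\alpha|S|^2/2+o(r^2)$ pairs.
\end{enumerate}
For (R1) we applied Mantel's theorem to the light pairs. For (R2), note that the numbers of triples eligible before the random choice are at least $\eps r/2$ and $\theta r/2$, respectively.

We define two kinds of \emph{switches} for two distinct pairs $ix,ix'$. In both, a switch is a triple $iab$ avoiding $R\cup Y$, with $a,b\notin\{x,x'\}$.
\begin{itemize}
\item If $i$ is high and $ix,ix'$ are light, a switch of the first kind has $ia,ib$ light and $xa,x'b\in R_1$.
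\item If $i\notin W$ is full and $x,x'\in N(i)$, a switch of the second kind has $a,b\in N(i)$, $ab$ not split, and $xa,x'b\in R_3$.
\end{itemize}
The triples $iab$, $ixa$ and $ix'b$ are good, by Claim \ref{cl:light} or Corollary \ref{cor:ports}(a). Replacing the first by the other two covers $ix$ and $ix'$, uses two pairs of $R$, and \emph{releases} the pair $ab$.

With probability $1-o(1)$ there are at least $\eps^4r^2/10$ switches for each choice of $i,x,x'$ of the first kind, and at least $\alpha^2\theta^2r^2/10$ for each choice of the second kind. To see this, first expose the pairs at $i,x,x'$. This gives at least $0.9\eps^2r$, respectively $0.9\alpha\theta r$, candidates for each of $a$ and $b$. (For the first kind, none of $ia,ib,xa,x'b$ can be in $H$, so $Y$ excludes only $o(r)$ candidates.) Then expose the pairs $ab$.

Fix $R$ with all these properties and that of Lemma \ref{lem:nibble}, and apply the lemma to the families of switches. The resulting set $\cM$ contains at least $\eps^5r$ members of each family of the first kind, and at least $\theta^3r$ of each family of the second kind. The set $L$ of uncovered positive pairs outside $R\cup Y$ has size $o(r^2)$. From now on a pair is \emph{spoiled} if it is a pair of $R$ that has been used, or if it belongs to a triple that has been removed from $\cM$.

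\medskip
{\bf Step 3: lowering the degrees of $L$.}
While some point $i$ has degree more than $3\eta r$ in $L$, do the following. Only $o(r^2)$ pairs are spoiled during this step, so only $o(r)$ points lie in $\eta r$ or more spoiled pairs. After excluding these, some port of $i$ still contains at least $\eta r$ neighbors of $i$ in $L$. By (R1) they span an unused pair $jk$ of $R_1$. Add the good triple $ijk$ and delete $ij,ik$ from $L$. At the end $L$ has maximum degree at most $3\eta r$, and each point lies in at most $\eta r+1$ spoiled pairs.

\medskip
{\bf Step 4: moving the remainder into $W$.}
A \emph{task} is either to cover a pair $ij$ by a triple $ijk$ from (R2), or to cover two pairs $ix,ix'$ using a switch $iab\in\cM$. Its \emph{roots} are $i,j$, respectively $i,x,x'$. Its \emph{options} are the possible sets $\{k\}$, respectively $\{a,b\}$. The options of a task are pairwise disjoint.

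Suppose that, for a small constant $\zeta$, each point is a root of at most $\zeta r$ tasks and lies in at most $\zeta r$ spoiled pairs, and that each task has at least $30\sqrt\zeta\,r$ options. Then all the tasks can be performed, and afterwards each point lies in at most $9\sqrt\zeta\,r$ spoiled pairs. Indeed, perform them one by one, avoiding the points that form a spoiled pair with a root and the points already used in at least $\sqrt\zeta\,r$ chosen options. There are at most $2\sqrt\zeta\,r$ points of the second type. Each point takes part in at most $2\sqrt\zeta\,r$ tasks, and each task spoils at most four pairs at it. So the stated bound holds throughout, and at most $29\sqrt\zeta\,r$ options are ever excluded. We apply this three times.

First we cover the light pairs of $L$. Those with two low ends become tasks as in (R2). Assign every other one to a high end. If a high point $i$ receives an odd number of pairs, add its spare pair $iy_i$. Group the pairs assigned to $i$ in twos and use switches of the first kind. Here we take $\zeta=4\eta$. The released pairs are not light, by Claim \ref{cl:light}.

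Second, consider the uncovered positive pairs outside $Y\cup R_2\cup R_3$. Each lies in $L$ or in $R_1$, or has just been released, and none is light. They have maximum degree at most $3\eps r$. We cover them as in (R2), with $\zeta=3\eps$.

Third, assign each unused positive pair of $R_2$ to its end $i\notin W$. This end is full, as the pair is admissible. If $i$ receives an odd number of pairs, add its spare pair $ik_i$. Group the pairs in twos and use switches of the second kind, with $\zeta=3q$.

\medskip
{\bf Step 5: finishing inside $W$.}
Let $J$ be the graph on $W$ consisting of the unused pairs of $R_3$ and the pairs released by switches of the second kind. All pairs of $J$ are uncovered, and every uncovered positive pair is spare or belongs to $J$. Let $W^*\supseteq W\setminus X$ be the set of points $i\in W$ with $y_i$ undefined. These points have no spare pairs of their own. For each $i\in W\setminus W^*$ of odd degree in $J$, add $ik_i$ to $J$. As $k_i\in W^*$, all points of odd degree now lie in $W^*$.

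The graph $J$ has no split pair, and it differs from $R_3$ in at most $16\sqrt q\,r$ pairs at each point. By (R3) and Claim \ref{cl:light}, any two points have at least $\alpha^2|W|/2$ common neighbors in $W^*$, and any set $S\subseteq W$ of at least $\theta r$ points spans at least $\alpha|S|^2/4$ edges. Thus the connectivity of $J[W^*]$ exceeds its independence number, and $J[W^*]$ has a Hamilton cycle by the Chv\'atal--Erd\H os theorem \cite{CE}.

The points of odd degree in $J$ cut this cycle into an even number of arcs. Take every second arc, choosing the alternative with fewer edges, and take nothing if there are no such points. We get a forest $D$ on $W^*$ with at least $|W^*|/2$ components, such that all degrees of $J-D$ are even. A set containing one point from each component spans $\Omega(r^2)$ edges of $J$, so it spans cycles of lengths $4$ and $8$. Adding one of these to $D$ if necessary, we make the number of edges of $J-D$ divisible by $3$. Now $D$ has maximum degree at most $4$ and contains at most one cycle.

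By (R3) and Theorem \ref{thm:K}, $J-D$ can be partitioned into triples. They contain no split pair, so they are good. Orient $D$ with all out-degrees at most $1$, and regard each positive pair of $D$ as a fan at its tail. Finally cover the remaining spare pairs by fans as in Step 1. These last fans are at points outside $W^*$, so no point gets two fans. Together with $\cM_0$ and the triples remaining from Steps 2--4, this is a scheme covering all positive pairs, the desired contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}

We keep the notation introduced at the start of the previous section, and $n$ is now arbitrary. For $a=|C_i|\le|C_j|=b$ put $m_{ij}=(a-1)(b-2)-d_{ij}\ge0$, and let $M$ be the sum of $m_{ij}$ over all pairs. Let $E(x)=x(n-x)+\lfloor(n-x)^2/4\rfloor$. As $n-r=s_2+2s_3$, equation \eqref{eq:demand} gives
\begin{equation}\label{eq:M}
e=r(n-r)+s_3(s_2+s_3)-M=E(r)-\lfloor s_2^2/4\rfloor-M .
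\end{equation}
Observation \ref{obs:pair} and \eqref{eq:demand} give the following form of the main inequality of \cite{HMWZ}:
\begin{equation}\label{eq:t}
t\ge s_3+\sum_{i<j}(\ell_i+\ell_j+2d_{ij})+\sum_{i<j<k}t_{ijk}=r(e-r(n-r))+\sum_{i<j<k}g_{ijk}.
\end{equation}

\begin{lem}\label{lem:loss}
If $r\le n/2$, then $\sum_{i<j<k}g_{ijk}\ge-(n-2r)M/2$. If $M<s_3$, then there is no bad triple.
\end{lem}

\begin{proof}
Note that $n-2r=s_3-s_1$. By Lemma \ref{lem:bad}, a bad triple has gain $-1$, and its cliques are three triangles, or two triangles and an edge.

A split pair $ij$ of two triangles has $m_{ij}\ge2$ and lies in at most $s_3$ bad triples of the first type. If $C_k=\{w\}$, then $\kappa_w\le3-d_{ij}$, so $ijk$ is rich by \eqref{eq:gain}. Thus $ij$ lies in $s_1$ such rich triples, and the net loss charged to it is at most $(s_3-s_1)m_{ij}/2$.

Now fix $C_j=\{x,y\}$. Among the triangles $C_i$ with $ij$ split, let $n_x$ be the number in which $x$ has two neighbors, and define $n_y$ similarly. Each of these $n_x+n_y$ pairs has $m_{ij}=1$. By Lemma \ref{lem:bad}, $j$ lies in at most $n_xn_y\le s_3\min(n_x,n_y)$ bad triples. Let $C_k=\{w\}$. As the partition is greedy, $w$ misses one of $x,y$, say $y$. For each of the $n_x$ pairs $ij$, the only independent set of three vertices in $G_{ij}-y$ is $C_i$. So $\kappa_w\le2$, and $ijk$ is rich by \eqref{eq:gain}. Hence the net loss charged to $j$ is at most $(s_3-s_1)\min(n_x,n_y)\le(s_3-s_1)(n_x+n_y)/2$. No rich triple has been counted twice, and the first assertion follows.

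For the second, take a bad triple $ijk$ as in Lemma \ref{lem:bad}. Its three cliques span a graph that is not $3$-colorable. Indeed, any three consecutive vertices of $v_1\dots v_6$ form a triangle, so $v_1$ and $v_6$ get different colors, and only one color remains for $x$ and $y$. Let $C_l$ be any other triangle of the partition. If $m_{il}=m_{jl}=m_{kl}=0$, then every vertex of the three cliques has exactly one non-neighbor in $C_l$, and this defines a proper $3$-coloring. Hence one of these three numbers is positive. Since also $m_{ij},m_{jk},m_{ik}\ge1$, we get $M\ge s_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For an integer $x$, the inequality $e\le E(x)$ is equivalent to $|3x-n|\le2\sqrt{n^2-3e}$. This holds for $x=\lceil n/3\rceil\le n/2$, and hence for $x=\rho$. We can therefore place a bipartite graph with $e-\rho(n-\rho)$ edges into the class of size $n-\rho$ of $K_{\rho,n-\rho}$. The result is $K_4$-free, and each of its triangles uses an added edge. This proves the upper bound.

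If $\rho=\lfloor n/2\rfloor$, the lower bound is \eqref{eq:GK}. Otherwise $n\ge2\rho+2$ and $e>E(\rho+1)$. Take any greedy partition. By \eqref{eq:M} we have $e\le E(r)$, so $r\le\rho$. We shall use the identity $E(x)-E(x+1)=\lfloor(3x-n)/2\rfloor+1$.

If $r=\rho$, then \eqref{eq:M} and $3r-n=2s_1+s_2$ give
\[
M\le s_1+\lfloor s_2/2\rfloor-\lfloor s_2^2/4\rfloor\le s_1<s_3 .
\]
So there is no bad triple. The Huang--Shi inequality and \eqref{eq:t} give $t_e\ge t/r\ge e-\rho(n-\rho)$.

If $c=\rho-r\ge1$, then
\[
M<E(r)-E(\rho+1)\le\frac{c+1}2\left(\frac{3(r+\rho)}2-n+2\right)\le\frac{(c+1)r}2\le cr .
\]
By \eqref{eq:t}, Lemma \ref{lem:loss} and $n-2r\ge2c$,
\[
t_e\ge\frac tr\ge e-r(n-r)-\frac{c(n-2r)}2\ge e-r(n-r)-c(n-2r-c)=e-\rho(n-\rho).\qedhere
\]
\end{proof}

\section{Remarks}

Theorem \ref{thm:main} is sharp even on some of the graphs for which counting triangles fails. Join two elements of $\mathbb Z_9$ if their cyclic distance is at most $3$, and delete the edges $01,23,45,67$. This is the graph $F_2$ of \cite{HMWZ}. It is $K_4$-free and has $23$ edges, $14$ triangles and the triangle factor $036,147,258$. Deleting the five edges $14,36,08,18,58$ makes it bipartite. If every vertex is replaced by $s$ copies, then $r=3s$ and $t/r=14s^2/3$, whereas for large $s$ Theorem \ref{thm:main} gives $t_e=e-r(n-r)=5s^2$.

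Our proof gives no explicit value of $n_0$. By Lemma \ref{lem:scheme}, the remaining cases of Conjecture \ref{conj} would follow if every greedy partition of a $K_4$-free graph admitted a scheme covering all positive pairs. We do not know whether this is true.

\end{document}
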